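\documentclass{amsart}

\usepackage{amssymb,mathrsfs,stmaryrd,enumerate,fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
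\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ps}{\llbracket t\rrbracket}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\gsep}{\overline{sep}}

\title{Stringy invariants and Artin stacks with toral stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:\mathcal{X}\to X$ be a good moduli space map that is a small resolution of a log-terminal variety by a smooth Artin stack. Satriano and Usatine conjectured that the motivic measure of $\mathcal{X}$ is the Gorenstein measure of $X$ weighted by the number of lifts of an arc, and they asked when this number is finite almost everywhere. They proved both the finiteness and the formula for fantastacks. We determine exactly the stacks for which their theorem holds. Finiteness holds if and only if $\mathcal{X}$ has separated diagonal and the identity components of its stabilizers are tori. The formula then holds if and only if these tori are split at all field-valued points. In particular the conjecture is false in general, even for a stack that is \'etale locally toric. For any $\mathcal{X}$ with separated diagonal, we prove the conjectured identity whenever its right-hand side is defined, and we show that otherwise no choice of weights repairs it.
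\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Batyrev's stringy Hodge numbers \cite{Bat} of a log-terminal variety $X$ are read off from the total volume of the Gorenstein measure $\mu^\Gor_X$ of Denef and Loeser \cite{DL02}, which lives on the arc scheme $\sL(X)$. One studies this measure by comparing it with the motivic measure of a smooth model of $X$. A crepant resolution is such a model, and Yasuda \cite{Yas} showed that for quotient singularities a smooth Deligne--Mumford stack serves equally well.

For worse singularities, Satriano and Usatine \cite{SU22} proposed to use a smooth Artin stack $\cX$ with good moduli space $\pi:\cX\to X$. An arc of $X$ can then have many lifts to $\cX$. They conjectured that $\mu_\cX$ is $\mu^\Gor_X$ weighted by the number of lifts, and they asked when this number is finite. Their main theorem gives the finiteness and the formula for fantastacks, a class of toric Artin stacks.

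Building on \cite{SU21}, they later proved the conjecture for cylinders on which $\sL(\pi)$ is bijective over every field \cite[Corollary 1.11]{SU23}, and they obtained formulas of a different kind using twisted arcs \cite{SU24}. Groechenig, Wyss, and Ziegler \cite{GWZ} proved a $p$-adic analog for quotient stacks; there the number of lifts is always finite and locally constant. To our knowledge, the motivic conjecture and the finiteness question have remained open beyond these cases.

In this paper we answer the question, disprove the conjecture, and find the exact class of stacks to which the main theorem of \cite{SU22} extends. The obstruction is that the lifts of an arc can have monodromy, and we show that this is governed by the Galois action on the cocharacters of the stabilizers.

\subsection{Conventions}

We work over an algebraically closed field $k$ of characteristic $0$, and $K$ always denotes a field extension of $k$. Artin stacks are quasi-separated and of finite type over $k$, with affine stabilizers. We use the notation of \cite{SU22} for arcs, jets, and measures. If $\cC\subset|\sL(\cX)|$, then $\overline{\cC}(K)$ is the set of isomorphism classes of $K$-valued arcs in $\cC$. ``Almost everywhere'' means outside a set of measure $0$.

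We call a good moduli space map $\pi:\cX\to X$ \emph{birational} if $X$ is an irreducible scheme and $\pi$ is an isomorphism over a nonempty open subset. We call it \emph{crepant} if, in addition, $\cX$ is smooth and irreducible, $X$ is separated and log-terminal, and the generic identification of $\pi^*\cO(mK_X)$ with $(\det L_\cX)^{\otimes m}$ extends to an isomorphism on $\cX$; compare \cite[Definition 1.8]{SU23}. Here $m>0$ is an integer with $mK_X$ Cartier. The last condition is automatic when the exceptional locus has codimension at least $2$ in $\cX$.

\subsection{Conjectures}

Let $\cC\subset|\sL(\cX)|$ and $\varphi\in\sL(X)$. As in \cite[Section 3.4]{SU22}, $\sep_{\pi,\cC}(\varphi)\in\N\cup\{\infty\}$ is the number of isomorphism classes of lifts of $\varphi$ that lie in $\cC$, counted over the residue field $k(\varphi)$. We write $\gsep_{\pi,\cC}(\varphi)$ for the same count over an algebraic closure of $k(\varphi)$. We drop $\cC$ from the notation when $\cC=|\sL(\cX)|$.

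\begin{conjecture}[{\cite[Conjecture 1.1]{SU22}}]\label{conj}
Let $\pi:\cX\to X$ be a birational good moduli space map, with $\cX$ smooth and irreducible, $X$ separated and log-terminal, and exceptional locus of codimension at least $2$. Let $\cC\subset|\sL(\cX)|$ be measurable, with $\sep_{\pi,\cC}$ finite almost everywhere. Then $\sep_{\pi,\cC}$ has measurable fibers. Moreover, for every measurable $C\subset\sL(X)$, the set $\cC\cap\sL(\pi)^{-1}(C)$ is measurable and
\begin{equation}\label{eq:conj}
\mu_\cX(\cC\cap\sL(\pi)^{-1}(C))=\int_C\sep_{\pi,\cC}\diff\mu^\Gor_X:=\sum_{N\in\N}N\mu^\Gor_X(C\cap\sep_{\pi,\cC}^{-1}(N)).
\end{equation}
\end{conjecture}

We consider this statement for all crepant $\pi$. In the next question $\cX$ may be singular, reducible, or non-reduced.

\begin{question}[{\cite[Question 1.4]{SU22}}]\label{ques}
For which birational good moduli space maps is $\mu_X(\sep_\pi^{-1}(\infty))=0$?
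\end{question}

\subsection{Main results}

\begin{definition}
An Artin stack $\cX$ is \emph{toral} if its diagonal is separated and, for every $K$ and every $x\in\cX(K)$, the identity component $\Aut(x)^0$ is a torus. It is \emph{split toral} if each of these tori is split over $K$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\pi:\cX\to X$ be crepant. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cX$ is split toral.
\item $\mu_X(\sep_\pi^{-1}(\infty))=0$, and Conjecture \ref{conj} holds for $\cC=|\sL(\cX)|$.
\item $\cX$ has separated diagonal, and Conjecture \ref{conj} holds for every $\cC$.
\end{enumerate}
\end{theorem}

The main theorem \cite[Theorem 1.7]{SU22} is statement (ii) for fantastacks. Every quotient of a variety by a diagonalizable group is split toral, so (ii) and (iii) hold for all such quotients with $\pi$ crepant. On the other hand, Conjecture \ref{conj} fails for a stack that is \'etale locally the product of a fantastack and a curve (Example \ref{ex:conifold}). It also fails, for suitable cylinders $\cC$, for the $\SL_2$-quotients of \cite[Section 10]{SU22}.

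Our second result answers Question \ref{ques} in the generality in which it was asked.

\begin{theorem}\label{thm:finite}
Let $\pi:\cX\to X$ be birational, and let $\cX_0$ be the irreducible component of $\cX$ that dominates $X$, with its reduced structure. Then $\mu_X(\sep_\pi^{-1}(\infty))=0$ if and only if $\cX_0$ is toral.
\end{theorem}

Our third result decides the conjecture for each individual $\cC$, with arbitrary stabilizers.

\begin{theorem}\label{thm:C}
Let $\pi:\cX\to X$ be crepant, and assume that $\cX$ has separated diagonal. Let $\cC\subset|\sL(\cX)|$ be measurable, with $\sep_{\pi,\cC}$ finite almost everywhere. The following are equivalent.
\begin{enumerate}[(i)]
\item Conjecture \ref{conj} holds for $\cC$.
\item $\sep_{\pi,\cC}$ has measurable fibers.
\item $\sep_{\pi,\cC}=\gsep_{\pi,\cC}$ almost everywhere.
\item There is a function $\Theta:\sL(X)\to\widehat{\sM}_k$ with measurable fibers such that
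\[
\mu_\cX(\cC\cap\sL(\pi)^{-1}(C))=a\,\mu^\Gor_X(C)
\]
for all $a\in\widehat{\sM}_k$ and all measurable $C\subset\Theta^{-1}(a)$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:conj} is true whenever its right-hand side makes sense. Condition (iv) shows that the failures are not caused by the way lifts are counted: neither $\gsep_{\pi,\cC}$ nor any other weight with values in $\widehat{\sM}_k$ removes them.

Finally we decide the formula for stringy invariants that is derived conditionally in \cite[Proposition 1.5]{SU22}. Set $\sep_\cX=1/(\sep_\pi\circ\sL(\pi))$ and $\gsep_\cX=1/(\gsep_\pi\circ\sL(\pi))$.

\begin{theorem}\label{thm:stringy}
Let $\pi:\cX\to X$ be crepant. Assume that the geometric stabilizers of $\cX$ are special groups and that $\mu_X(\sep_\pi^{-1}(\infty))=0$.
\begin{enumerate}[(a)]
\item If $\cX$ is split toral, then $\sep_\cX$ has measurable fibers and
\[
\mu^\Gor_X(\sL(X))=\int_{\sL(\cX)}\sep_\cX\diff\mu_\cX\in\widehat{\sM_k\otimes_\Z\Q}.
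\]
\item Otherwise $\sep_\cX$ has a non-measurable fiber. The function $\gsep_\cX$ has measurable fibers, but its integral differs from $\mu^\Gor_X(\sL(X))$, even after passing to virtual Poincar\'e series.
\end{enumerate}
\end{theorem}

The proofs have three steps. In Section \ref{sec:models} we show that, piece by piece, $\sL(\pi)$ is pulled back from a map of constructible sets, and we express $\mu_\cX$ through these finite type models. In Section \ref{sec:fibers} we relate the size and the rationality of the fibers to the stabilizers. In Section \ref{sec:measure} we show that measurability allows one to specialize from a generic jet to a closed one, which rules out monodromy. The remaining sections assemble the results and give examples.

\begin{remark}
Our models parametrize lifts by lattices. This is the usual description of generalized affine Springer fibers \cite{GKM}, and it is used for $p$-adic points of stacks in \cite{GWZ}. The generic arcs of Section \ref{sec:generic} are the stable points of Reguera \cite{Reg}. Leading coefficients of Poincar\'e series are used to compare stringy motives in \cite{CY}.
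\end{remark}

\section{Preliminaries}

In this section we recall the facts that we need about motivic measures and good moduli spaces, and we prove a specialization lemma for measurable sets.

\subsection{Motivic integration}\label{sec:motivic}

The virtual Poincar\'e polynomial extends to a continuous ring map $\EP:\widehat{\sM}_k\to\Z(\!(T^{-1})\!)$ with $\EP(\bL)=T^2$ and $\deg\EP(a)\le2\log\Vert a\Vert$. The same holds with rational coefficients. If a constructible set $B$ has $c$ irreducible components of maximal dimension, then $\EP(\e(B))$ has leading term $cT^{2\dim B}$. In particular $\Vert\e(B)\Vert=\exp(\dim B)$. See \cite[Chapter 2]{CLNS}.

Consider the arcs of a variety or of a smooth irreducible Artin stack; the measure in the second case is defined in \cite[Section 3]{SU22}. We call a set of arcs \emph{$\eps$-small} if it is covered by cylinders whose measures have norm less than $\eps$. By definition, a set $A$ is measurable if for every $\eps>0$ there is a cylinder $C$ such that the symmetric difference $A\triangle C$ is $\eps$-small, and then $\Vert\mu(A)-\mu(C)\Vert<\eps$. A set has measure $0$ exactly when it is $\eps$-small for all $\eps$.

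The measure of the cylinder of arcs with contact order greater than $i$ along a proper closed subset tends to $0$ as $i\to\infty$ \cite[Chapter 6 Proposition 2.3.1]{CLNS}. This also holds for a smooth stack. Indeed, there the measure of a cylinder has norm $\exp(-\mathrm{codim})$, and the codimension can be computed on a smooth cover.

Let $X$ be an integral scheme of finite type and dimension $d$. A cylinder $D\subset\sL(X)$ is \emph{stable at level $n$} if $D=\theta_n^{-1}(\theta_n(D))$ and, for all $i\ge n$, the map $\theta_{i+1}(D)\to\theta_i(D)$ is a piecewise trivial fibration with fiber $\bA^d$. A cylinder that contains no arc of the singular locus is stable at all large levels \cite[Lemma 4.1]{DL99}. If $D$ is stable at level $n$ and $B\subset\theta_n(D)$ is constructible, then
\[
\mu_X(\theta_n^{-1}(B))=\e(B)\bL^{-(n+1)d}.
\]
An order function that is finite on a cylinder is bounded there, by quasi-compactness of the constructible topology.

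We use the change of variables formula in the following form \cite[Chapter 6 Theorem 4.3.1]{CLNS}. Let $\Phi:Z\to Y$ be a birational morphism of varieties with $Z$ smooth. Suppose that $\Phi$ induces a bijection between the $K$-points of cylinders $A\subset\sL(Z)$ and $A'\subset\sL(Y)$ for all $K$, and that its Jacobian ideal has constant order $a<\infty$ on $A$. Then $\mu_Y(A')=\bL^{-a}\mu_Z(A)$.

\subsection{Generic arcs}\label{sec:generic}

Let $D\subset\sL(X)$ be stable at level $n$, and let $b\in\theta_n(D)$ be a point, not necessarily closed. Put $b_n=b$, and let $b_{i+1}$ be the generic point of the fiber $\bA^d_{k(b_i)}$ of $\theta_{i+1}(D)\to\theta_i(D)$ over $b_i$. These points define an arc $\xi_b\in D$ whose residue field is purely transcendental over $k(b)$.

We call the arcs $\xi_b$ \emph{generic arcs}, and we set
\[
\Vert\xi_b\Vert=\exp(\trdeg_kk(b)-(n+1)d).
\]
Replacing $(n,b)$ by $(i,b_i)$ changes neither the arc nor this number. So a generic arc $\xi$ equals $\xi_{\theta_i(\xi)}$ for all large $i$, with respect to any stable cylinder that contains it.

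\begin{lemma}\label{lem:generic}
Let $B\subset\theta_n(D)$ be irreducible and locally closed, with generic point $\eta$.
\begin{enumerate}[(a)]
\item If $\xi_\eta$ lies in an $\eps$-small set, then $\Vert\xi_\eta\Vert<\eps$. In particular, a set of measure $0$ contains no generic arc.
\item If $A$ is measurable and contains $\xi_\eta$, then $A$ contains $\xi_b$ for all $b$ in a dense open subset of $B$.
\item If $A$ is measurable and contains $\xi_\eta$, then $\theta_n^{-1}(B)\setminus A$ is $\Vert\xi_\eta\Vert$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
If a cylinder $C$ contains $\xi_\eta$, then $\theta_i(C)$ contains $\eta_i$. Hence $\Vert\e(\theta_i(C))\bL^{-(i+1)d}\Vert\ge\Vert\xi_\eta\Vert$ for all $i\ge n$, which gives (a).

For (b) and (c), set $\eps=\exp(-(n+1)d)$ and choose a cylinder $C$ such that $A\triangle C$ is $\eps$-small. We have $\Vert\xi_b\Vert\ge\eps$ for all $b\in B$, so by (a) we may replace $A$ by $C$. Suppose that $C$ is defined at level $i\ge n$. Put $B'=\theta_i(\theta_n^{-1}(B))$ and $E=B'\setminus\theta_i(C)$.

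The fiber of $B'$ over any $b\in B$ has dimension $(i-n)d$, and $b_i$ is its only point of that transcendence degree over $k(b)$. Since $\eta_i\notin E$, we get $\dim E<\dim B'$, which gives (c). Also the generic fiber of $E\to B$ has dimension less than $(i-n)d$. The same then holds over all $b$ in a dense open subset of $B$. For such $b$ we have $b_i\notin E$, which gives (b).
\end{proof}

\subsection{Good moduli spaces}

Good moduli spaces \cite{Alp} commute with base change, and each of their fibers has a unique closed point. We need two structure results of Alper, Hall, and Rydh.

\begin{theorem}[{\cite[Theorem 6.1]{AHR25}, \cite[Theorem 4.12]{AHR20}}]\label{thm:AHR}
Let $\pi:\cX\to X$ be a good moduli space, and assume that $\cX$ has separated diagonal.
\begin{enumerate}[(a)]
\item The map $\pi$ has affine diagonal. There is a Nisnevich cover $X'\to X$ with $\cX\times_XX'\cong[Z/\GL_r]$, where $X'$ and $Z$ are affine.
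\item Let $K$ be algebraically closed, and let $x$ be a closed point of $\cX_K$ with stabilizer $H$. Then $H$ is reductive. Over an \'etale neighborhood of $\pi(x)$, the stack $\cX_K$ becomes $[W/H]$, where $W$ is affine and $x$ is given by a fixed point.
\end{enumerate}
\end{theorem}

Recall that a Nisnevich cover is \'etale and has a section over each piece of some finite partition of $X$ into locally closed subschemes. In particular, $K$-points and $K$-valued arcs of $X$ lift to $X'$.

\section{Finite type models for the map of arcs}\label{sec:models}

Throughout this section, $\cX$ is integral with separated diagonal, $\pi:\cX\to X$ is birational, and $d=\dim X$.

\begin{notation}\label{not}
Fix $X'$ and $Z$ as in Theorem \ref{thm:AHR}(a).
\begin{itemize}
\item Let $G=\GL_r$, let $M$ be the space of $r\times r$ matrices, and let $q:Z\to X'$ be the quotient map.
\item Fix an equivariant closed embedding of $Z$ in a representation $V$ of $G$.
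\item Over the generic points of $X'$, the map $q$ is a $G$-torsor, hence a trivial one. Choose $f\in k[X']$ with $X'_f$ dense, and an equivariant isomorphism $(\gamma,q):Z_f\to G\times X'_f$. The scheme $Z$ is reduced and $Z_f$ is dense in it, because $Z\to\cX$ is smooth.
\item Multiply $\gamma$ by a power of $f$ so that it extends to $Z$. This gives an equivariant birational morphism
\[
\Phi=(\gamma,q):Z\to M\times X'.
\]
\item Fix a smooth dense open $U\subset X$ over which $\pi$ is an isomorphism and whose preimage in $X'$ lies in $X'_f$. Put $\sL^\circ=\sL(X)\setminus\sL(X\setminus U)$. The complement of $\sL^\circ$ has measure $0$.
\end{itemize}
\end{notation}

When $\pi$ is crepant, let $\sJ$ be the ideal for which $(\Omega^d_X)^{\otimes m}\to\cO(mK_X)$ has image $\sJ\cO(mK_X)$. On a set where $\ord_\sJ=j$, we have $\mu^\Gor_X=\bL^{j/m}\mu_X$ by definition. The goal of this section is the following theorem.

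\begin{theorem}\label{thm:model}
Let $D\subset\sL^\circ$ be a cylinder, and let $\cD=\sL(\pi)^{-1}(D)$. There are a projective $k$-scheme $P$ and injections
\[
\iota:\overline{\cD}(K)\hookrightarrow P(K)\times D(K),
\]
natural in $K$ and with second component $\sL(\pi)$, that have the following properties.
\begin{enumerate}[(a)]
\item A subset $\cC\subset\cD$ is a cylinder if and only if there are a level $n$ at which $D$ is stable and a constructible set $S\subset P\times\theta_n(D)$ such that, for all $K$,
\[
\iota(\overline{\cC}(K))=\{(p,\varphi)\mid(p,\theta_n(\varphi))\in S(K)\}.
\]
\item Suppose that $\pi$ is crepant and that $\ord_\sJ=j$ on $D$. If $\cD\ne\emptyset$, then $m$ divides $j$. For $\cC$, $n$, and $S$ as in (a),
\[
\mu_\cX(\cC)=\e(S)\,\bL^{j/m-(n+1)d}.
\]
\end{enumerate}
\end{theorem}

We call $S$ a \emph{model} of $\cC$ at level $n$. The lifts in $\cC$ of an arc $\varphi\in D(K)$ are then the $K$-points of the fiber of $S$ over $\theta_n(\varphi)$. A model pulls back to a model at any higher level, and every constructible subset of a model is a model of some cylinder.

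\subsection{Arcs as lattices}

We first reduce to $X=X'$. Since $X'\to X$ is \'etale, we have $\sL_n(X')=\sL_n(X)\times_XX'$ and $\sL_n(\cX\times_XX')=\sL_n(\cX)\times_XX'$, and likewise for arcs. So a section of $X'\to X$ over a locally closed subscheme identifies the jets and arcs centered over that subscheme with those centered over the section. This respects cylinders, measures, and $\ord_\sJ$. We may treat the finitely many pieces separately and take the disjoint union of the resulting schemes $P$.

Thus we assume $X=X'$ until the theorem is proved. This scheme may be reducible, which does not affect (a). In (b) it is normal, and we pass to a connected component.

Put $R=K\ps$ and $\widetilde D=\sL(q)^{-1}(D)$. The function $\det\gamma$ divides a power of $f$, and $\ord f$ is bounded on $D$. So there is $c\in\N$ with $\ord\det\gamma\le c$ on $\widetilde D$. Let $E\subset\sL(M\times X)$ be the cylinder of pairs $(g,\varphi)$ with $\ord\det g\le c$ and $\varphi\in D$.

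\begin{lemma}\label{lem:cyl}
There is a cylinder $E'\subset E$ such that $\Phi$ induces a bijection $\widetilde D(K)\to E'(K)$ for all $K$. A subset of $\widetilde D$ is a cylinder if and only if its image is a cylinder.
\end{lemma}

\begin{proof}
The generic point of $(g,\varphi)\in E(K)$ lies in $G\times X_f$, so it has a unique preimage $z\in Z(K\ls)\subset V(K\ls)$. The pair comes from $\widetilde D(K)$ exactly when $z\in V(R)$.

Each coordinate of $z$ has the form $h(g,\varphi)/(f(\varphi)\det g)^a$ for a fixed regular function $h$ on $M\times X$. Partition $E$ into finitely many cylinders on which $f\det g$ has constant order. On each of them, $z$ has bounded pole order, and each Laurent coefficient of $z$ is a regular function of a finite jet of $(g,\varphi)$. Hence the condition $z\in V(R)$, together with any constructible condition on a jet of $z$, defines a cylinder. So images of cylinders are cylinders. Preimages of cylinders are cylinders as well.
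\end{proof}

If $g\in M(R)$ and $\ord\det g=\delta\le c$, then the rows of $g$ span a lattice $\Lambda(g)\subset R^r$ of colength $\delta$, which contains $t^cR^r$. Two matrices give the same lattice exactly when they lie in the same orbit under left multiplication by $G(R)$. The lattices of colength $\delta$ are the $K$-points of the projective scheme $P_\delta$ of $t$-stable subspaces of codimension $\delta$ in $(k[t]/(t^c))^r$. Put $P=\bigsqcup_{\delta\le c}P_\delta$.

\begin{lemma}\label{lem:lattice}
Let $n\ge c$, and let $M_{n,\delta}\subset\sL_n(M)$ be the reduced locus where $\ord\det g=\delta$. Then $\Lambda:M_{n,\delta}\to P_\delta$ is a piecewise trivial fibration with fiber $G\times\bA^{r(rn-\delta)}$.
\end{lemma}

\begin{proof}
The map is a morphism, since $\Lambda(g)/t^cR^r$ is the image of a linear map of constant rank. Let $\Lambda\in P_\delta(K)$, and note that $t^{n+1}R^r\subset t\Lambda$. The reduced fiber over $\Lambda$ consists of the $r$-tuples in $\Lambda/t^{n+1}R^r$ that map to a basis of $\Lambda/t\Lambda$. These vector spaces have dimensions $r(n+1)-\delta$ and $r$, so the fiber is $G\times\bA^{r(rn-\delta)}$ over $K$. By \cite[Proposition 2.8]{SU22}, piecewise triviality can be checked on fibers.
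\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}(a)]
Every $G$-torsor over $R$ is trivial, so $\overline{\cD}(K)=G(R)\backslash\widetilde D(K)$. Define $\iota(z)=(\Lambda(\gamma(z)),q(z))$. This is injective on orbits because $\Phi$ is equivariant and injective on $\widetilde D(K)$.

Let $\widetilde C\subset\widetilde D$ be the preimage of $\cC$. We have $\sL_n(\cX)=[\sL_n(Z)/\sL_n(G)]$ by \cite[Corollary 3.22]{SU22}, and $G(R)$ surjects onto $\sL_n(G)(K)$. So by Chevalley's theorem, $\cC$ is a cylinder if and only if $\widetilde C$ is one. By Lemma \ref{lem:cyl}, this holds if and only if $\Phi(\widetilde C)$ is a cylinder. The last set is $\sL(G)$-invariant. Hence it is a cylinder defined at a large level $n$ exactly when it is the preimage in $E$ of a constructible subset of $P\times\theta_n(D)$.
\end{proof}

\subsection{The measure of a cylinder}

\begin{proof}[Proof of Theorem \ref{thm:model}(b)]
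By additivity we may assume that $S\subset P_\delta\times\theta_n(D)$. Raising $n$ by one multiplies $\e(S)$ by $\bL^d$, so we may also assume that $n\ge c$.

The invariant volume form $\det(g)^{-r}\diff g$ of $G$ trivializes $\det\Omega_{Z/\cX}$. It therefore identifies the pullback of $\det L_\cX$ with $\omega_Z$. Let $\omega$ be a local generator of $\cO(mK_X)$. Crepancy says that $\Phi^*((\det(g)^{-r}\diff g)^{\otimes m}\otimes\omega)$ generates $\omega_Z^{\otimes m}$. Thus the $m$th power of the Jacobian ideal of $\Phi$ is $(\det\gamma)^{rm}\sJ\cO_Z$. The order of the Jacobian ideal on $\widetilde C$ is therefore $r\delta+j/m$. In particular $j/m$ is an integer if $\cD\ne\emptyset$.

By Lemma \ref{lem:lattice},
\[
\mu_{M\times X}(\Phi(\widetilde C))=\e(S)\e(G)\bL^{r(rn-\delta)-(n+1)(r^2+d)}=\e(S)\e(G)\bL^{-r\delta-r^2-(n+1)d}.
\]
The change of variables formula gives $\mu_Z(\widetilde C)=\e(S)\e(G)\bL^{j/m-r^2-(n+1)d}$. Finally, $\mu_\cX(\cC)=\mu_Z(\widetilde C)\e(G)^{-1}\bL^{r^2}$ by \cite[Theorem 3.9]{SU22}.
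\end{proof}

\begin{corollary}\label{cor:small}
In the setting of Theorem \ref{thm:model}(b), there is $\kappa>0$ such that images and preimages of $\eps$-small sets under $\cD\to D$ are $\kappa\eps$-small. Images and preimages of measurable sets under this map are measurable.
\end{corollary}

\begin{proof}
A cylinder with model $S$ has image $\theta_n^{-1}(B)$, where $B$ is the projection of $S$. We have $\dim B\le\dim S\le\dim B+\dim P$. So the norms of the two measures agree up to a factor bounded in terms of $j$ and $\dim P$. Both claims follow.
\end{proof}

\begin{remark}\label{rem:etale}
Suppose that a model $S$ has finite fiber over a point $\eta\in\theta_n(D)$. Since $k$ has characteristic $0$, the set $S$ restricts to a finite \'etale cover of some smooth open neighborhood $B$ of $\eta$ in $\overline{\{\eta\}}$. If this cover has degree $N$, then it has at most $N$ irreducible components. Equality holds exactly when the cover is trivial, that is, when all points of $S_\eta$ are $k(\eta)$-rational. This can be tested over the purely transcendental extension $k(\xi_\eta)$.
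\end{remark}

\section{Fibers of the map of arcs}\label{sec:fibers}

In this section we relate the lifts of arcs to the stabilizers, and we prove Theorem \ref{thm:finite}. Until Section \ref{sec:nonsep} we keep the hypotheses of Section \ref{sec:models} and Notation \ref{not}.

\begin{theorem}\label{thm:fibers}
\begin{enumerate}[(a)]
\item If $\cX$ is toral, then $\gsep_\pi<\infty$ on $\sL^\circ$. If moreover the stabilizers are connected, then $\gsep_\pi\ge1$ on $\sL^\circ$.
\item If $\cX$ is split toral, then $\sep_\pi=\gsep_\pi$ on $\sL^\circ$.
\item If $\cX$ is not toral, then some model has an infinite fiber over a $k$-point.
\item If $\cX$ is smooth and toral but not split toral, then $\sep_\pi(\xi)<\gsep_\pi(\xi)$ for some generic arc $\xi\in\sL^\circ$.
\end{enumerate}
\end{theorem}

\subsection{Lifting arcs to a toral stack}

Assume that $\cX$ is toral. Let $\varphi\in\sL^\circ(K)$, let $R=K\ps$, and let $\cY=\cX\times_X\Spec R$. The lifts of $\varphi$ are the sections of $\cY\to\Spec R$. The stack $\cY$ has generic fiber $\Spec K\ls$, and it has a unique closed point.

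Suppose for the moment that $K$ is algebraically closed. By Theorem \ref{thm:AHR}(b), we have $\cY=[W/H]$. Here $W$ is affine and of finite type over $R$ with ring of invariants $R$, the group $H^0$ is a torus, and the closed point of $\cY$ is a fixed point $w_0$. The set of lifts is $H(R)\backslash W(R)$.

The generic fiber of $W$ is an $H$-torsor. It has a point $w\in W(K\ls)$ if there is a lift, and also if $H$ is connected. Each coset in $H(R)\backslash H(K\ls)$ contains $\lambda(t)$ for a unique cocharacter $\lambda$ of $H^0$. Hence, when $w$ exists,
\begin{equation}\label{eq:lifts}
\{\text{lifts of }\varphi\}\cong\{\lambda:\bG_m\to H^0\mid\lambda(t)w\in W(R)\}.
\end{equation}
This description, and the polyhedral argument that follows, extend those for fantastacks in \cite[Sections 4 and 9]{SU22}.

\begin{proof}[Proof of Theorem \ref{thm:fibers}(a)]
Take $K$ algebraically closed and uncountable. By Theorem \ref{thm:model}, the lifts of $\varphi$ are the $K$-points of a constructible set. By \eqref{eq:lifts} they are countable in number. So there are finitely many.

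Now let the stabilizers be connected, so that $H$ is a torus. Choose $R$-algebra generators $y_i$ of the coordinate ring of $W$ with $y_i(hv)=\chi_i(h)y_i(v)$ for characters $\chi_i$. Let $\Pi$ be the polyhedron of rational cocharacters $\lambda$ such that
\[
\ord y_i(w)+\langle\chi_i,\lambda\rangle\ge0\qquad\text{for all $i$ with }y_i(w)\ne0.
\]
Invariant monomials in the $y_i$ lie in $R$, so $\Pi\ne\emptyset$ by Farkas' lemma. The characters that occur span the rational character space, because $w$ has trivial stabilizer. Thus $\Pi$ has a vertex $\lambda$.

After adjoining a root of $t$, the point $\lambda(t)w$ specializes to a $K$-point of $W$. The stabilizer of that point is the common kernel of the $\chi_i$ whose inequalities are equalities at $\lambda$. It is finite because $\lambda$ is a vertex, and it is connected, so it is trivial. These $\chi_i$ therefore generate the character lattice, and they take integer values on $\lambda$. So $\lambda$ is integral and gives a lift.
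\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}(b)]
Let $K$ be arbitrary. We construct line bundles on $\cY$ that distinguish the lifts over $\overline K$.

Lifting $\varphi$ to $X'$, write $\cY=[\Spec A/G]$ with $A^G=R$. Over $\overline K$, the closed fiber of $\Spec A$ has a unique closed orbit. This orbit descends to a smooth, geometrically integral, closed subscheme $O\subset\Spec A$. For a geometric point $z$ of $O$, the torus $G_z^0\subset\GL_r$ decomposes the standard representation into weight spaces. Let $\Sigma\subset O\times M$ consist of the pairs $(z,p)$ in which $p$ is the projection onto one weight space along the others.

Over $\overline K$ we have $\Sigma=G\times^{G_z}\Sigma_z$ with $\Sigma_z$ finite. So $\Sigma$ is a closed subscheme, finite and \'etale over $O$. It is Galois stable, hence defined over $K$. The stabilizer of the generic point of $O$ is the automorphism group of a $K(O)$-point of $\cX$, so its identity component is split. Therefore the generic fiber of $\Sigma$ consists of rational points. As $O$ is normal, $\Sigma$ is the disjoint union of the graphs of maps $p_1,\dots,p_s:O\to M$. These maps are equivariant for conjugation, because $G$ is connected.

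Since $G$ is reductive, $M(A)^G$ is a finite $R$-algebra, and it surjects onto $M(K[O])^G$. Choose a preimage $a_i$ of $p_i$. The commutative finite $R$-algebra $R[a_i]$ is a product of local rings, so $p_i$ lifts to an idempotent in it. The image of this idempotent is a vector bundle on $\cY$. Let $L_i$ be its determinant, and choose a trivialization $s_i$ of $L_i$ over the generic fiber $\Spec K\ls$.

For a lift $\psi:\Spec\overline K\ps\to\cY$, let $\nu_i(\psi)\in\Z$ be the order of $\psi^*s_i$ as a rational section of $\psi^*L_i$. These integers are invariant under the action of $\Gal(\overline K/K)$ on the lifts. We claim that they determine $\psi$.

Base change to $\overline K\ps$ and use the presentation $[W/H]$. Let $\alpha_i$ be the character of $H$ on the fiber of $L_i$ at $w_0$. On $H^0$, the $\alpha_i$ are positive multiples of the weights of a faithful representation. So they span the rational character space. By reductivity, the isomorphism between $L_i$ and $\cO_W\otimes\alpha_i$ at $w_0$ extends to an equivariant map on $W$. This map is an isomorphism, since $w_0$ is the only closed point of $[W/H]$. Thus $s_i$ is a semi-invariant function of weight $\alpha_i$ on the generic fiber of $W$, and
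\[
\nu_i(\lambda(t)w)=\ord s_i(w)+\langle\alpha_i,\lambda\rangle.
\]
The claim now follows from \eqref{eq:lifts}.

Every lift over $\overline K$ is therefore fixed by the Galois group. By Theorem \ref{thm:model}, it corresponds to a $K$-point of $P$ and comes from a unique lift over $K$.
\end{proof}

\subsection{Producing lifts from stabilizers}

For an affine algebraic group $H$, call a subset of $H(L\ls)$ \emph{bounded} if its matrix entries have bounded pole order in each representation of $H$.

\begin{lemma}\label{lem:produce}
Let $x\in\cX(K)$ and $H=\Aut(x)$. Assume that $K$ is algebraically closed or that $\cX$ is smooth. Let $L/K$ be a finite Galois extension, and let $\Omega\subset H(L\ls)$ be bounded and Galois stable. Then there are an arc $\varphi\in\sL^\circ(K)$ and a Galois equivariant map $h\mapsto\psi_h$ from $\Omega$ to the lifts of $\varphi$ over $L$, such that $\psi_h\cong\psi_{h'}$ only if $h'h^{-1}\in H(L\ps)$.
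\end{lemma}

\begin{proof}
Lift $x$ to $z\in Z(K)$, so that $H=G_z$. The preimage of $U$ is dense in $Z_K$, and we claim that some $\zeta\in Z(K\ps)$ with $\zeta(0)=z$ has its generic point there. If $K$ is algebraically closed, normalize a suitable curve through $z$. If $Z$ is smooth, take a general line in formal coordinates at $z$; this is possible because $K$ is infinite.

Let $N\ge1$ bound the pole orders of $\Omega$ on $V$, and replace $\zeta(t)$ by $\zeta(t^N)$. For $h\in\Omega$ we then have
\[
h\zeta=z+h(\zeta-z)\in V(L\ps).
\]
So $h\zeta$ is an arc of $Z$, and it defines a lift $\psi_h$ of the image $\varphi$ of $\zeta$ in $X$. If $\psi_h\cong\psi_{h'}$, then $h'\zeta=gh\zeta$ for some $g\in G(L\ps)$. The action of $G$ is free over $U$, so $h'h^{-1}=g$. This element lies in $H(L\ls)\cap G(L\ps)=H(L\ps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}(c) and (d)]
For (c), some stabilizer over an algebraically closed field $K$ contains a copy of $\bG_a$. Apply Lemma \ref{lem:produce} to $\Omega=\{a/t\mid a\in K\}\subset\bG_a(K\ls)$. This gives an arc in $\sL^\circ$ with infinitely many lifts. Let $D\subset\sL^\circ$ be a cylinder containing it. The locus over which a model of $\cD$ has positive-dimensional fibers is constructible and nonempty, so it contains a $k$-point.

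For (d), choose $x\in\cX(K)$ such that $H^0$ is not split, and let $L$ be a Galois splitting field. Some cocharacter $\lambda$ of $H^0_L$ is not Galois invariant. Let $\Omega$ be the Galois orbit of $\lambda(t)$. Lemma \ref{lem:produce} gives $\varphi\in\sL^\circ(K)$ with a lift over $L$ that is not Galois invariant.

Choose a cylinder $D\subset\sL^\circ$ containing $\varphi$ and a model $S$ of $\cD$ at level $n$. Let $b$ be the point underlying $\theta_n(\varphi)$. The fiber $S_b$ is finite by (a), and it has a point that is not $k(b)$-rational. By Remark \ref{rem:etale}, we may take $\xi=\xi_b$.
\end{proof}

\subsection{Finiteness of lifts: proof of Theorem \ref{thm:finite}}\label{sec:nonsep}

It remains to treat a non-separated diagonal. In that case lifts have automorphisms, and hence twisted forms.

\begin{lemma}\label{lem:nonsep}
Let $\cX$ be integral and let $\pi:\cX\to X$ be birational. If the diagonal of $\cX$ is not separated, then $\sep_\pi(\xi)=\infty$ for some generic arc $\xi$.
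\end{lemma}

\begin{proof}
Let $U\subset X$ be a smooth dense open over which $\pi$ is an isomorphism. Note that $\dim X>0$, since otherwise $\cX=X$. Let $Z\to\cX$ be a smooth cover by an affine scheme, and let $I\to Z$ be the pullback of the inertia stack.

The identity section $Z\to I$ is a monomorphism but not a closed immersion, so it is not proper. In the valuative criterion, it suffices to test discrete valuation rings whose generic points lie in a given dense open of the source \cite[Limits of Algebraic Spaces]{Stacks}. After completing such a ring and extending its residue field, we obtain an arc of $I$ that is generically over $U$ and does not factor through the identity section. For some $n$, its $n$-jet does not factor through that section either.

Lift this arc to an affine \'etale cover of $I$, and let $Y$ be the reduced irreducible component containing the lift. Then $Y\to X$ is smooth over $U$. Consider the arcs of $Y$ that have the same contact order with $X\setminus U$ as this lift, and whose $n$-jets do not factor through the identity section. By Chevalley's theorem they form a cylinder. It is nonempty and stable at large levels, so it contains a $k$-valued arc $y$. Let $\varphi$ be the image of $y$ in $X$.

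For large $i$, the generic arc $\xi_{\theta_i(\varphi)}$ has residue field isomorphic to $K=k(u_1,u_2,\dots)$. Viewed as $K$-valued arcs, these converge $t$-adically to $\varphi$. Smooth morphisms are open on $K\ls$-points. Hence one of these arcs, say $\xi$, lifts to a $K$-valued arc of $Y$ with the same $n$-jet as $y$. This gives a lift $\psi$ of $\xi$ to $\cX$, defined over $K$, with a nontrivial automorphism.

The automorphism group $\Gamma$ of $\psi$ over $\overline K$ is finite. Indeed, it is the group of sections of a finite type algebraic space over $\overline K\ps$ with trivial generic fiber. All these sections lift to a fixed affine \'etale cover, whose generic fiber is finite. So $\psi$ has an automorphism $a$ of prime order defined over $K$.

There are infinitely many continuous homomorphisms $\Gal(\overline K/K)\to\langle a\rangle$. By Galois descent, each one twists $\psi$ into a lift of $\xi$ over $K$. Two twists are isomorphic only if their cocycles are cohomologous in $\Gamma$, and each cohomology class contains at most $\#\Gamma$ cocycles. Thus $\sep_\pi(\xi)=\infty$.
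\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The stack $\cX_0$ has good moduli space $X_{\mathrm{red}}$ by \cite[Lemma 4.14]{Alp}. For almost every arc of $X$, all lifts factor through $\cX_0$. Passing to $X_{\mathrm{red}}$ does not change $\mu_X$. So we may assume that $\cX=\cX_0$.

If $\cX$ is toral, then $\sep_\pi\le\gsep_\pi<\infty$ on $\sL^\circ$, by Theorems \ref{thm:model} and \ref{thm:fibers}(a). If $\cX$ is not toral, then by Lemma \ref{lem:generic}(a) it suffices to find a generic arc on which $\sep_\pi$ is infinite. When the diagonal is not separated, this is Lemma \ref{lem:nonsep}. Otherwise Theorem \ref{thm:fibers}(c) gives a model $S$ and a $k$-point $b$ with $S_b(k)$ infinite. Then $S_b(k(\xi_b))$ is infinite, so $\sep_\pi(\xi_b)=\infty$.
\end{proof}

\section{Gorenstein measure and rational lifts: proof of Theorem \ref{thm:C}}\label{sec:measure}

Throughout this section, $\pi$ and $\cC$ satisfy the hypotheses of Theorem \ref{thm:C}. We abbreviate $\sep_{\pi,\cC}$ and $\gsep_{\pi,\cC}$ to $\sep$ and $\gsep$. By Lemma \ref{lem:generic}(a), $\sep$ is finite on generic arcs. We will show that each condition of the theorem is equivalent to
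\begin{equation}\label{star}\tag{$\star$}
\sep(\xi)=\gsep(\xi)\quad\text{for every generic arc }\xi\in\sL^\circ.
\end{equation}

\begin{remark}\label{rem:partition}
Partition $\sL^\circ$ into cylinders $D_1,D_2,\dots$ according to the contact order with $X\setminus U$ and the value of $\ord_\sJ$. Each contact order contributes finitely many cylinders. By Section \ref{sec:motivic}, the measure of $\sL(X)\setminus(D_1\cup\dots\cup D_i)$ tends to $0$, and so does the measure of its preimage in $|\sL(\cX)|$. Hence a set of arcs of $X$ or of $\cX$ is measurable if and only if its part over each $D_i$ is measurable. In that case its measure is the sum of the measures of these parts.
\end{remark}

\subsection{Specializing generic arcs}

\begin{lemma}\label{lem:local}
Let $D$ be one of the $D_i$, let $\xi\in D$ be a generic arc, and let $A_0$ be a measurable set containing $\xi$. Then there exist
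\begin{itemize}
\item a level $n$ and a smooth irreducible locally closed $B\subset\theta_n(D)$ whose generic point $\eta$ satisfies $\xi=\xi_\eta$,
\item a cylinder $\cC'\subset\cD$ with a model $S\subset P\times B$ that is finite \'etale over $B$, and
\item a measurable set $A\subset A_0\cap\theta_n^{-1}(B)$ that contains $\xi_b$ for all $b\in B$,
\end{itemize}
such that $\cC$ and $\cC'$ agree over $A$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:small}, there is a cylinder $\cC'\subset\cD$ such that the image $Q$ of $(\cC\cap\cD)\triangle\cC'$ is measurable and $\Vert\xi\Vert$-small. By Lemma \ref{lem:generic}(a), the set $A=(A_0\cap D)\setminus Q$ contains $\xi$. Choose a model $S$ of $\cC'$ at a level $n$ so large that $\xi=\xi_\eta$ for $\eta=\theta_n(\xi)$. By Lemma \ref{lem:generic}(b), $A$ contains $\xi_b$ for all $b$ in an open neighborhood $B$ of $\eta$ in $\overline{\{\eta\}}$.

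For $b\in B(k)$ we have $\#S_b(k)\le\sep(\xi_b)<\infty$. Hence $S_\eta$ is finite. Shrink $B$ as in Remark \ref{rem:etale}, and replace $S$, $\cC'$, and $A$ by their parts over $B$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Each of the conditions (ii) and (iv) of Theorem \ref{thm:C} implies \eqref{star}.
\end{proposition}

\begin{proof}
Let $\xi\in\sL^\circ$ be a generic arc. Let $A_0$ be the fiber through $\xi$ of $\sep$ in case (ii), and of $\Theta$ in case (iv). Apply Lemma \ref{lem:local}, and let $N=\gsep(\xi)$ be the degree of $S\to B$. We may assume that $N\ge1$. Fix $b\in B(k)$. The fiber $S_b$ consists of $N$ rational points.

In case (ii), we get $\sep(\xi)=\sep(\xi_b)=N$, as required.

In case (iv), put $a=\Theta(\xi)$. Let $B'$ be either $B$ or $\{b\}$, let $S'$ be the part of $S$ over $B'$, and put $C=A\cap\theta_n^{-1}(B')$. By Lemma \ref{lem:generic}(c), the set $\theta_n^{-1}(B')\setminus C$ is $\eps$-small for $\eps=\exp(\dim B'-(n+1)d)$. Since $S\to B$ has finite fibers, Theorem \ref{thm:model}(b) shows that its preimage in $\cC'$ is $\exp(j/m)\eps$-small. So the identity in (iv) for $C$, multiplied by $\bL^{(n+1)d-j/m}$, reads
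\[
\e(S')+\beta=a\,(\e(B')+\beta')\qquad\text{with }\Vert\beta\Vert,\Vert\beta'\Vert<\exp(\dim B').
\]
For $B'=\{b\}$ this gives $a-N=(\beta-N\beta')(1+\beta')^{-1}$, so $\Vert a-N\Vert<1$. For $B'=B$ it then gives
\[
\Vert\e(S)-N\e(B)\Vert<\exp(\dim B).
\]
Apply $\EP$ and compare the coefficients of $T^{2\dim B}$. We find that $S$ has $N$ irreducible components. By Remark \ref{rem:etale}, $\sep(\xi)=N$.
\end{proof}

\subsection{The change of variables formula}

\begin{proposition}\label{prop:sufficient}
Condition \eqref{star} implies conditions (i) and (iii) of Theorem \ref{thm:C}.
\end{proposition}

\begin{proof}
Let $C\subset\sL(X)$ be measurable. By Remark \ref{rem:partition} and the countable additivity of $\mu^\Gor_X$ \cite[Proposition 2.3]{SU22}, we may work over a single $D=D_i$. So assume that $C\subset D$ and $\cC\subset\cD$. We may also assume that $\cD\ne\emptyset$. The set $\cC\cap\sL(\pi)^{-1}(C)$ is measurable by Corollary \ref{cor:small}.

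Fix $\eps>0$. Choose cylinders $C'\subset D$ and $\cC'\subset\cD$ such that $C\triangle C'$ and the image $Q$ of $\cC\triangle\cC'$ are $\eps$-small. Let $S$ be a model of $\cC'$ at a level $n$ at which $C'$ is defined.

Suppose that $\eta\in\theta_n(D)$ satisfies $\Vert\xi_\eta\Vert\ge\eps$. Then $\xi_\eta\notin Q$, so $\cC$ and $\cC'$ agree over $\xi_\eta$. By \eqref{star}, the fiber $S_\eta$ is finite and its points are rational over $k(\xi_\eta)$. By Remark \ref{rem:etale}, $S$ is a trivial cover of a dense open subset of $\overline{\{\eta\}}$.

Noetherian induction now gives a finite partition of $\theta_n(D)$ into irreducible locally closed sets $B_\ell$, each contained in or disjoint from $\theta_n(C')$, and each of one of two kinds:
\begin{enumerate}
\item $\theta_n^{-1}(B_\ell)$ is $\eps$-small, or
\item $S$ restricts to a trivial cover of $B_\ell$, of some degree $N_\ell\ge0$.
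\end{enumerate}
Let $Q'$ be the union of $Q$, of $C\triangle C'$, and of the cylinders of the first kind. It is $\eps$-small. On $\theta_n^{-1}(B_\ell)\setminus Q'$ we have $\sep=\gsep=N_\ell$. As $\eps$ is arbitrary, $\sep$ has measurable fibers and equals $\gsep$ almost everywhere.

It remains to prove \eqref{eq:conj}. Consider
\[
\sum_\ell N_\ell\,\e(B_\ell)\,\bL^{j/m-(n+1)d},
\]
where the sum runs over the $B_\ell\subset\theta_n(C')$ of the second kind. The right side of \eqref{eq:conj} is within $\exp(j/m)\eps$ of this sum, because $Q'$ is $\eps$-small and integers have norm at most $1$. The left side is within $\kappa\eps$ of it, by Theorem \ref{thm:model}(b) and Corollary \ref{cor:small}. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Condition (i) includes (ii). It also implies (iv): take $\Theta=\sep$, with the value $\infty$ replaced by $0$. Each of (ii) and (iv) implies \eqref{star} by Proposition \ref{prop:necessary}, and (iii) implies \eqref{star} by Lemma \ref{lem:generic}(a). Finally, \eqref{star} implies (i) and (iii) by Proposition \ref{prop:sufficient}.
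\end{proof}

\section{Stringy invariants and toral stacks: proofs of Theorems \ref{thm:main} and \ref{thm:stringy}}

We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Theorem \ref{thm:fibers}(a) and (b), each arc in $\sL^\circ$ has finitely many geometric lifts, and all of them are defined over its residue field. So $\sep_{\pi,\cC}=\gsep_{\pi,\cC}<\infty$ on $\sL^\circ$ for every $\cC$. Theorem \ref{thm:C} gives (ii) and (iii).

Assume (ii). By Theorem \ref{thm:finite}, $\cX$ is toral. By Proposition \ref{prop:necessary}, $\sep_\pi=\gsep_\pi$ on the generic arcs in $\sL^\circ$. So $\cX$ is split toral by Theorem \ref{thm:fibers}(d).

Assume (iii). If $\cX$ is toral, then (ii) holds by Theorem \ref{thm:finite}, and we are done. Suppose that $\cX$ is not toral; in particular $d\ge1$. By Theorem \ref{thm:fibers}(c), there are a model $S\subset P\times\theta_n(D)$ and a $k$-point $b$ such that $S_b$ contains an irreducible affine curve $\Gamma$. Let $h$ be a nonconstant regular function on $\Gamma$. Identify the fiber of $\theta_{n+1}(D)\to\theta_n(D)$ over $b$ with $\bA^d$. Then
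\[
\{(p,x)\in\Gamma\times\bA^d\mid h(p)^2=x_1\}
\]
is a model, at level $n+1$, of a cylinder $\cC$. Its fibers are finite, so $\sep_{\pi,\cC}$ is finite everywhere. Its fiber over the generic point $\eta$ of $\bA^d$ is a single point of degree at least $2$. Hence $\sep_{\pi,\cC}(\xi_\eta)=0<\gsep_{\pi,\cC}(\xi_\eta)$. By Proposition \ref{prop:necessary}, Conjecture \ref{conj} fails for $\cC$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stringy}]
By Theorem \ref{thm:finite}, $\cX$ is toral. Special groups are connected, so $1\le\gsep_\pi<\infty$ on $\sL^\circ$ by Theorem \ref{thm:fibers}(a).

By Remarks \ref{rem:etale} and \ref{rem:partition}, we can partition $\sL^\circ$ into cylinders $\theta_{n_\ell}^{-1}(B_\ell)$, finitely many in each $D_i$, with the following properties. Each $B_\ell$ is smooth and irreducible, and the preimage of the cylinder has a model $S_\ell$ that is finite \'etale over $B_\ell$, of degree $N_\ell\ge1$. In particular $\gsep_\cX$ has measurable fibers. By Theorem \ref{thm:model}(b), there are integers $a_\ell$ with
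\[
\mu^\Gor_X(\sL(X))-\int_{\sL(\cX)}\gsep_\cX\diff\mu_\cX=\sum_\ell\Big(\e(B_\ell)-\frac{\e(S_\ell)}{N_\ell}\Big)\bL^{a_\ell},
\]
and the terms of this series tend to $0$.

If $\cX$ is split toral, then Theorem \ref{thm:fibers}(b) shows that all the covers are trivial and that $\sep_\cX=\gsep_\cX$ almost everywhere. This proves (a).

Otherwise some cover is nontrivial, by Theorem \ref{thm:fibers}(d). A nontrivial cover has $c_\ell<N_\ell$ irreducible components, so the Poincar\'e series of its term has leading coefficient $1-c_\ell/N_\ell>0$. The trivial covers contribute $0$. The finitely many terms of largest degree cannot cancel, so the sum has nonzero Poincar\'e series.

Finally, suppose in this case that $\sep_\cX$ had measurable fibers. The map $\sL(\pi)$ is surjective over $\sL^\circ$. So $\sep_\pi$ would have measurable fibers, by Corollary \ref{cor:small} and Remark \ref{rem:partition}. This contradicts Proposition \ref{prop:necessary} and Theorem \ref{thm:fibers}(d).
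\end{proof}

\section{Linear quotients and a family of quadric cones}

We end by making the criterion explicit for quotient stacks and by working out a counterexample.

\begin{proposition}
Let a linear algebraic group $H$ act on a separated scheme $Z$ of finite type. If $H^0$ is a torus that is central in $H$, then $[Z/H]$ is split toral. The converse holds if $Z$ has a fixed point.
\end{proposition}

\begin{proof}
The diagonal of $[Z/H]$ is affine. The stabilizer of a $K$-point is a closed subgroup of the twist of $H_K$ by an $H$-torsor, where $H$ acts on itself by conjugation. If $H^0$ is a central torus, then this twist has identity component $H^0_K$, and all its subtori are split.

Conversely, if there is a fixed point, then every such twist occurs as a stabilizer. In particular $H^0$ is a torus. Embed $H$ in $\GL_r$, and twist by the generic fiber of $\GL_r\to\GL_r/H$. Since $\GL_r/H^0$ is irreducible, the Galois group of the base field surjects onto $H/H^0$. It acts on the cocharacters of the twisted torus through the conjugation action of $H/H^0$. If that torus is split, then this action is trivial, so $H^0$ is central.
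\end{proof}

Thus, if $V$ is a representation of a reductive group $H$ and $[V/H]\to V/\!\!/H$ is crepant, then Conjecture \ref{conj} holds for all $\cC$ exactly when $H^0$ is a central torus. In particular, it fails for some cylinders of $[\bA^{2\times r}/\SL_2]$ with $r\in\{3,4\}$, although it holds for the cylinders tested in \cite[Section 10]{SU22}.

\begin{example}\label{ex:conifold}
Let $\bG_m\rtimes\Z/2$ act on $\bA^2\times\bA^2\times\bG_m$ by
\[
\tau\cdot(u,v,\sigma)=(\tau u,\tau^{-1}v,\sigma)\qquad\text{and}\qquad(u,v,\sigma)\mapsto(v,u,-\sigma),
\]
and let $\cX$ be the quotient stack. Its good moduli space is
\[
X=\{xy=z^2-sw^2\}\subset\bA^4\times\bG_m,\qquad\text{where}\quad s=\sigma^2,\quad(u_iv_j)=\begin{pmatrix}x&z+\sigma w\\z-\sigma w&y\end{pmatrix}.
\]
After the \'etale base change $s=\sigma^2$, the stack becomes $[\bA^4/\bG_m]\times\bG_m$. Here the first factor is the canonical fantastack over the three-dimensional quadric cone. So $\pi$ satisfies the hypotheses of Conjecture \ref{conj}, and $\cX$ is toral with geometric stabilizers $1$ and $\bG_m$. Over the generic point of the singular curve of $X$, however, the stabilizer is the norm one torus of $k(\sigma)/k(s)$. Therefore Conjecture \ref{conj} fails for $\cC=|\sL(\cX)|$, and Theorem \ref{thm:stringy}(b) applies.

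One can see the failure directly. Let $C\subset\sL(X)$ be the cylinder where $\ord x=\ord y=1$ and $z(0)=w(0)=0$. Along an arc in $C$, all four entries of the matrix have order $1$. Using the involution, we can normalize a geometric lift so that $\ord u_i=1$ and $\ord v_i=0$. It is then determined up to isomorphism by $\sigma$. So the lifts of an arc in $C$ correspond to the square roots of $s(0)$.

For large $n$, the $n$-jets of the arcs $(x,y,z,w,s)=(t,t,t,0,s_0)$ form a curve $B\cong\bG_m$ with coordinate $s_0$. We have $\sep_\pi(\xi_\eta)=0$ at its generic point $\eta$, while $\sep_\pi(\xi_b)=2$ for every $b\in B(k)$. By Lemma \ref{lem:generic}(b), the set $\sep_\pi^{-1}(0)$ is not measurable.

Counting geometric lifts does not help. The normalization above identifies $\sL(\pi)^{-1}(C)$ with the cylinder $\{\ord u_i=1,\ \ord v_i=0\}$ of $[\bA^4/\bG_m]\times\bG_m$. So \cite[Theorem 3.9]{SU22} gives
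\[
\mu_\cX(\sL(\pi)^{-1}(C))=(\bL-1)^4\bL^{-6}.
\]
Blowing up the singular curve resolves $X$, with one exceptional divisor, of discrepancy $1$. The arcs in $C$ are those that meet this divisor transversally in its open subset $\{xy\ne0\}$. That subset is isomorphic to $\{(z,w,s)\in\bA^2\times\bG_m\mid z^2\ne sw^2\}$ and has class $\bL(\bL-1)^2$. Hence
\[
\int_C\gsep_\pi\diff\mu^\Gor_X=2\mu^\Gor_X(C)=2(\bL-1)^3\bL^{-5}\ne\mu_\cX(\sL(\pi)^{-1}(C)).
\]
\end{example}

\end{document}
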